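# A Mayer–Vietoris proof that π₂ of a free group character variety vanishes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florentino, Lawton and Ramras proved that the character variety of a free group with values in $\mathrm{GL}_n(\mathbb C)$, $\mathrm{SL}_n(\mathbb C)$, $\mathrm U_n$ or $\mathrm{SU}_n$ has trivial second homotopy group. We give a short proof using only linear algebra, covering spaces, and the theorems of van Kampen, Mayer–Vietoris and Hurewicz. In a supplement we use the same open cover to show that $\pi_3$, $\pi_4$ and $\pi_5$ also vanish.

## 1. Introduction

Let $G$ be one of $\mathrm{GL}_n(\mathbb C)$, $\mathrm{SL}_n(\mathbb C)$, $\mathrm U_n$, $\mathrm{SU}_n$, acting on $G^r$ by simultaneous conjugation. The character variety of the free group of rank $r$ is
$$\mathfrak X_r(G)=G^r/\!\sim$$
with the quotient topology, where $x\sim y$ if the closures of the orbits of $x$ and $y$ meet. For compact $G$ this is the orbit space. For complex $G$ it is the affine GIT quotient with its Euclidean topology, or equivalently the space of closed orbits. See [FL14, §2.1] for these standard identifications.

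**Theorem A** (Florentino–Lawton–Ramras [FLR]). *For all $n,r\ge1$ and each of these four groups $G$, we have $\pi_2(\mathfrak X_r(G))=0$.*

**Previous work.** The proof in [FLR] reduces to compact groups by the retraction theorem of [FL09], and then has four stages.

1. It bounds the codimension of the reducible locus and studies neighbourhoods of reducible points, using the slice theorem and Oliver's solution of the Conner conjecture.
2. It proves a general position theorem for simplicial complexes, in order to push 2-spheres into the irreducible locus.
3. It computes that $\pi_2$ of the irreducible locus is $\mathbb Z/n$, apart from small cases.
4. It compares different ranks $r$ to show that this group dies in $\mathfrak X_r(G)$.

Guérin, Lawton and Ramras [GLR] extended the analysis of the singular locus, and of the homotopy groups of the smooth locus, to all connected reductive groups. I know of no earlier proof of Theorem A that avoids such an analysis.

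**What is new.** The proof in §2 needs none of the four stages, nor the retraction theorem. It never distinguishes reducible from irreducible representations. It treats the compact and complex groups together, with no exceptional values of $n$ or $r$.

The idea is to cover $\mathfrak X_r(\mathrm{SU}_n)$ or $\mathfrak X_r(\mathrm{SL}_n(\mathbb C))$ by open sets defined by gaps between the arguments of eigenvalues. Their intersections retract onto images of products of conjugacy classes. The theorem then follows from two evident facts: such an image is path connected, and it is a point if all but one of the classes are scalar.

The method also gives a stronger result. It was stated as an expectation in [FLR, §5.2], for a larger class of groups, and I have not found it proved elsewhere.

**Theorem B.** *For the same $n,r,G$, we have $\pi_k(\mathfrak X_r(G))=0$ for $2\le k\le5$.*

This range is sharp, since $\mathfrak X_3(\mathrm{SU}_2)\simeq S^6$ [FL09]. Theorem B is proved in §3, which is not needed for Theorem A.

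**Credits.** Lemma 1 is an easy case of the nerve theorem (compare [Bj]). For $\mathrm{SU}_n$, the cover in Lemma 2 is the standard alcove cover, used by Gawędzki–Reis [GR] and Meinrenken [M] to construct the basic gerbe. Both lemmas are proved in full below.

## 2. Proof of Theorem A

For an integer $c\ge0$, a space is *$c$-connected* if it is nonempty, path connected, and has $\pi_k=0$ for $1\le k\le c$. For $c<0$ the term just means nonempty. We write $e(z)=\exp(2\pi\sqrt{-1}\,z)$.

**Lemma 1.** *Let $Z=Z_1\cup\dots\cup Z_m$ be an open cover and let $c\in\mathbb Z$. If $\bigcap_{j\in I}Z_j$ is $(c+1-|I|)$-connected for every nonempty $I\subseteq\{1,\dots,m\}$, then $Z$ is $c$-connected.*

*Proof.* Induct on $m$, the case $m=1$ being trivial. By induction, $P=Z_1\cup\dots\cup Z_{m-1}$ is $c$-connected and $P\cap Z_m=\bigcup_{j<m}(Z_j\cap Z_m)$ is $(c-1)$-connected. Also $Z_m$ is $c$-connected. This settles the case $c\le0$. If $c\ge1$, then $Z=P\cup Z_m$ is simply connected by van Kampen, and $\tilde H_k(Z)=0$ for $k\le c$ by Mayer–Vietoris. Apply the Hurewicz theorem. ∎

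**Lemma 2.** *Let $G=\mathrm{SU}_n$ or $\mathrm{SL}_n(\mathbb C)$. There are continuous conjugation-invariant functions $g_1,\dots,g_n\colon G\to[0,1]$ with sum $1$ such that, for each nonempty $I\subseteq\{1,\dots,n\}$, the open set*
$$U_I=\{A\in G: g_j(A)>0\text{ for all }j\in I\}$$
*deformation retracts equivariantly onto a conjugacy class $C_I$. If $|I|=1$, then $C_I$ is a single scalar matrix.*

*Proof.* Let $\Delta$ be the set of nondecreasing real sequences $(a_k)_{k\in\mathbb Z}$ with
$$a_{k+n}=a_k+1,\qquad a_1+\dots+a_n=0 .$$
It is a simplex, whose barycentric coordinates are the gaps $a_{j+1}-a_j$ for $1\le j\le n$.

Consider the map $a\mapsto\{e(a_1),\dots,e(a_n)\}$ from $\Delta$ to the space of unordered $n$-tuples of unit complex numbers with product $1$. Given such a tuple, list all real $x$ with $e(x)$ in the tuple, with multiplicity, as a nondecreasing sequence $(a_k)_{k\in\mathbb Z}$. The sum $a_1+\dots+a_n$ is an integer, and shifting the indices by one changes it by one. So exactly one indexing gives a point of $\Delta$. The map is therefore bijective, and it is a homeomorphism because $\Delta$ is compact.

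Apply its inverse to the numbers $\lambda/|\lambda|$, where $\lambda$ runs over the eigenvalues of $A\in G$. This gives a continuous invariant map $A\mapsto a(A)\in\Delta$. Put
$$g_j(A)=a_{j+1}(A)-a_j(A).$$

Given $I$, fix $b\in\Delta$ whose nonzero gaps are exactly those indexed by $I$. Let $C_I\subseteq U_I$ be the conjugacy class of $\mathrm{diag}(e(b_1),\dots,e(b_n))$. If $|I|=1$, every gap of $b$ is $0$ or $1$, so this matrix is scalar.

The retraction slides $a(A)$ linearly to $b$. Let $A\in U_I$, $a=a(A)$ and $J=I+n\mathbb Z$. Choose $\theta_j\in(a_j,a_{j+1})$ for $j\in J$, with $\theta_{j+n}=\theta_j+1$. If $j<l$ are consecutive elements of $J$, then $b_{j+1}=\dots=b_l$, and for $0\le t\le1$ we put
$$f_t(e(z))=e\big((1-t)z+tb_l\big)\qquad(\theta_j<\operatorname{Re}z<\theta_l).$$
Since $b_{l+n}=b_l+1$, this defines a holomorphic function $f_t$ on $\mathbb C^*$ minus the rays through the points $e(\theta_j)$. Define $h_t(A)$ to be the matrix function $f_t(A)$.

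Near the spectrum of $A$, the function $f_t$ does not depend on the choice of the $\theta_j$, and one choice serves for all matrices near $A$. So $h_t(A)$ is well defined and equivariant, and it is continuous in $(t,A)$ by Cauchy's integral formula.

The eigenvalues of $A$ are $e(z_1),\dots,e(z_n)$, with $\operatorname{Re}z_k=a_k$ and $\sum z_k=0$. Those of $h_t(A)$ are $e((1-t)z_k+tb_k)$. Hence $h_t(A)$ has determinant $1$, and it is unitary if $A$ is. It lies in $U_I$ because $a(h_t(A))=(1-t)a+tb$. Clearly $h_0$ is the identity and each $h_t$ fixes $C_I$ pointwise. Finally, $f_1$ is locally constant, so $h_1(A)$ is diagonalizable. Its eigenvalues are the $e(b_k)$, so $h_1(A)\in C_I$. ∎

### The groups $\mathrm{SU}_n$ and $\mathrm{SL}_n(\mathbb C)$

Let $G$ be one of these groups and let $q\colon G^r\to\mathfrak X_r(G)$ be the quotient map. The functions $g_j(A_i)$ are continuous and invariant, so they descend to $\mathfrak X_r(G)$. For $0\le s\le r$ and nonempty $I_1,\dots,I_s\subseteq\{1,\dots,n\}$, define the open set
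$$X(I_1,\dots,I_s)=\{[A_1,\dots,A_r]: A_i\in U_{I_i}\text{ for all } i\le s\}.$$

**Claim.** *$X(I_1,\dots,I_s)$ is $(2-d)$-connected, where $d=\sum_{i\le s}(|I_i|-1)$.*

We use descending induction on $s$. For $s=r$, the preimage of this set is $W=U_{I_1}\times\dots\times U_{I_r}$. By Lemma 2, $W$ deformation retracts equivariantly onto $C_{I_1}\times\dots\times C_{I_r}$.

This homotopy descends to $q(W)$. Indeed, $W$ contains the closure of each of its orbits, so continuous equivariant maps $W\to W$ preserve $\sim$. Moreover $W\times[0,1]\to q(W)\times[0,1]$ is a quotient map, because $W$ is open and saturated and $[0,1]$ is locally compact. Thus
$$X(I_1,\dots,I_r)\simeq q(C_{I_1}\times\dots\times C_{I_r}).\tag{1}$$

The right side is nonempty and path connected, which suffices if $d\ge2$. If $d\le1$, at most one of the classes $C_{I_i}$ is not scalar. Their product is then a single orbit, so the right side is a point.

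For $s<r$, cover $X(I_1,\dots,I_s)$ by the $n$ open sets $X(I_1,\dots,I_s,\{j\})$. Their intersection over $j\in I$ is $X(I_1,\dots,I_s,I)$, which is $\big((2-d)+1-|I|\big)$-connected by induction. Lemma 1 now proves the Claim.

The case $s=0$ says that $\mathfrak X_r(G)$ is $2$-connected.

### The groups $\mathrm U_n$ and $\mathrm{GL}_n(\mathbb C)$

Let $(\hat G,G,\mathbb F)$ be $(\mathrm U_n,\mathrm{SU}_n,\mathbb R)$ or $(\mathrm{GL}_n(\mathbb C),\mathrm{SL}_n(\mathbb C),\mathbb C)$. Conjugation by $\hat G$ and by $G$ give the same orbits, so $\mathfrak X_r(G)$ is the closed subspace of $\mathfrak X_r(\hat G)$ where all determinants are $1$.

Pulling back the covering $\mathbb F^r\to e(\mathbb F)^r$ along the determinants gives a covering space of $\mathfrak X_r(\hat G)$:
$$E=\{([A_1,\dots,A_r],z)\in\mathfrak X_r(\hat G)\times\mathbb F^r:\det A_i=e(z_i)\text{ for all }i\}.$$
The rescaling $A_i\mapsto e(-z_i/n)A_i$ is a homeomorphism $E\to\mathfrak X_r(G)\times\mathbb F^r$. (As above, it and its inverse are continuous because $\mathbb F^r$ is locally compact.) Therefore
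$$\pi_k(\mathfrak X_r(\hat G))\cong\pi_k(\mathfrak X_r(G))\qquad(k\ge2).\tag{2}$$
This completes the proof of Theorem A. ∎

## 3. Supplement: proof of Theorem B

In this section only, we use the following published results.

* $\mathfrak X_r(\mathrm{SL}_n(\mathbb C))$ deformation retracts onto $\mathfrak X_r(\mathrm{SU}_n)$ [FL09, Theorem 1.1].
* If a compact connected Lie group $K$ acts on a connected manifold $M$, then $\pi_1(M)\to\pi_1(M/K)$ is onto [Br, II.6].
* A closed manifold with a smooth action of a compact Lie group $K$ is a finite $K$-CW complex [I]. That is, it has skeleta $M_k$, each obtained from $M_{k-1}$ by equivariantly attaching cells $K/H\times D^k$.

By the first result and (2), it suffices to show that $\mathfrak X_r(\mathrm{SU}_n)$ is $5$-connected. Put
$$K=\mathrm U_n,\qquad M=C_{I_1}\times\dots\times C_{I_r}\subseteq(\mathrm{SU}_n)^r,\qquad Y=M/K .$$
The inductive step of the Claim works with $5$ in place of $2$. By (1), we therefore need only show that $Y$ is $(5-d)$-connected, where $d=\sum_i(|I_i|-1)$. This follows from the next lemma.

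**Lemma 3.** *$Y$ is contractible if $d\le2$, and it is $2$-connected for every $d$.*

*Proof.* A matrix in $C_I$ has exactly $|I|$ distinct eigenvalues. So $C_I$ is the flag manifold of orthogonal decompositions of $\mathbb C^n$ into $|I|$ subspaces of prescribed dimensions.

If $d\le2$, then $M$ is either a single orbit or a product $\mathrm{Gr}_p(\mathbb C^n)\times\mathrm{Gr}_{p'}(\mathbb C^n)$, say with $p\le p'$. A pair of subspaces is classified up to unitary equivalence by its principal angles $0\le\varphi_1\le\dots\le\varphi_p\le\pi/2$ (the CS decomposition [PW]). These vary continuously, and the only constraint is that the first $\max(0,p+p'-n)$ of them vanish. Thus $Y$ is a simplex.

Now let $d$ be arbitrary. Since $M$ is simply connected, so is $Y$. By Hurewicz, it remains to show that $H_2(M)\to H_2(Y)$ is both zero and onto. Let $T\subseteq K$ be the diagonal torus.

*The map is zero.* The group $H_2(M)$ is generated by the Schubert curves of the factors, with the other coordinates held at coordinate flags. Each is a $T$-invariant 2-sphere on which $T$ acts by nontrivial rotations. Its map to $Y$ therefore factors through the interval $S^2/T$.

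*The map is onto.* Give $M$ a $K$-CW structure. The spaces $Y_k=M_k/K$ are the skeleta of a CW structure on $Y$. Since orbits are connected, $M_1$ is path connected and projection induces isomorphisms
$$H_k(M_k,M_{k-1})\cong H_k(Y_k,Y_{k-1}).\tag{3}$$

Each stabilizer $H$ is the centralizer of a set of unitary matrices. By Schur's lemma it is a product of unitary groups, so it is connected. Hence both maps $\pi_1(T)\to\pi_1(K)\to\pi_1(K/H)$ are onto. It follows that $H_1(M_0)$ is generated by loops $\gamma(t)\cdot x$, with $\gamma$ a loop in $T$ and $x\in M_0$.

The manifold $M$ has a $T$-fixed point. If a cell $K/H\times D^k$ with $k>0$ contains one, so does its boundary. Hence $M_0$ contains a $T$-fixed point $x_0$. Moving $x$ to $x_0$ along a path in $M_1$ contracts the loop $\gamma(t)\cdot x$. So $H_1(M_0)\to H_1(M_1)$ is zero, and $H_1(M_1)\to H_1(M_1,M_0)$ is injective.

By (3), a cellular 2-cycle of $Y$ lifts to a class in $H_2(M_2,M_1)$ whose boundary vanishes in $H_1(M_1,M_0)$, and hence in $H_1(M_1)$. This class therefore comes from $H_2(M_2)$. So $H_2(M)\to H_2(Y)$ is onto. ∎

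This proves Theorem B.
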